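\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}_N}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Action--angle coordinates for Benjamin--Ono multi-solitons\\ from a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
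\maketitle

\noindent\textbf{Abstract}\quad We give a short proof of Sun's theorem that the Benjamin--Ono equation has global real analytic action--angle coordinates on each $N$-soliton manifold. The proof uses partial fractions and two $N\times N$ matrices $L$ and $G$. Its main step is to compute the trace $\Tr(L\,\dd G)$ in two bases. One computation gives the Liouville form of the equation, and the other gives the Liouville form of the action--angle variables, up to a closed form. This yields all the canonical relations at once. Poles of any multiplicity are covered by the same argument.

\medskip
\noindent\textbf{Keywords}\quad Benjamin--Ono equation, multi-solitons, generalized action--angle coordinates, Liouville form, companion matrix

\tableofcontents

\section{Introduction}
The Benjamin--Ono (BO) equation \cite{Benjamin,Ono} is the model
\begin{equation}\label{BO}
\partial_t u=\partial_x\bigl(|\D|u-u^2\bigr),\qquad (t,x)\in\R\times\R,
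\end{equation}
for long internal waves, where $u$ is real-valued and $\D=-i\partial_x$. We study it on sums of solitary wave profiles.

\begin{defi}
For $N\geq1$, the set $\U\subset L^2(\R,\R)$ of $N$-solitons consists of the functions
\[
u(x)=\sum_{j=1}^N\frac{2\eta_j}{(x-x_j)^2+\eta_j^2},\qquad x_j\in\R,\quad \eta_j>0 .
\]
The pairs $(x_j,\eta_j)$ need not be distinct.
\end{defi}

\noindent The energy and the $2$-form attached to \eqref{BO} are
\begin{equation}\label{Eomega}
E(u)=\frac12\langle|\D|u,u\rangle-\frac13\int_\R u^3,\qquad
\omega_u(h_1,h_2)=\frac{i}{2\pi}\int_\R\frac{\hat h_1(\xi)\overline{\hat h_2(\xi)}}{\xi}\,\dd\xi ,
\end{equation}
where $h_1,h_2$ are tangent to $\U$ at $u$. Put $\Omega_N=\{r\in\R^N: r^1<\dots<r^N<0\}$, and equip $\Omega_N\times\R^N$ with the form $\nu=\sum_j\dd r^j\wedge\dd\alpha^j$. Our purpose is to reprove the main theorem of \cite{Sun}, together with the geometric facts that its statement presupposes.

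\begin{mainthm}[Sun]\label{main}
The set $\U$ is a real analytic embedded submanifold of $L^2(\R,\R)$ of dimension $2N$, and $\omega$ is a symplectic form on it. There is a real analytic symplectomorphism $\Phi_N:(\U,\omega)\to(\Omega_N\times\R^N,\nu)$, with real analytic inverse, such that
\begin{equation}\label{energy}
E\circ\Phi_N^{-1}(r;\alpha)=-\frac1{2\pi}\sum_{j=1}^N|r^j|^2 .
\end{equation}
\end{mainthm}

\noindent The inverse map is explicit. For $(r;\alpha)\in\Omega_N\times\R^N$, define the $N\times N$ matrix $M(r;\alpha)$ by
\begin{equation}\label{M}
M_{kj}=\frac{2\pi i}{r^k-r^j}\quad(k\neq j),\qquad M_{jj}=\alpha^j+\frac{\pi i}{r^j}.
\end{equation}
We shall see that
\begin{equation}\label{inverse}
\Phi_N^{-1}(r;\alpha)=-2\Im\frac{Q'}{Q},\qquad Q(x)=\det\bigl(x-M(r;\alpha)\bigr).
\end{equation}

\begin{rem}
The inverse spectral matrix of \cite{Sun} is the conjugate of $M(r;\alpha)$ by $\operatorname{diag}(|r^j|^{1/2})$. It has the same characteristic polynomial, so our $\Phi_N$ is the map constructed there.
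\end{rem}

\begin{cor}\label{flow}
For every $(r;\alpha)\in\Omega_N\times\R^N$, the curve $t\in\R\mapsto\Phi_N^{-1}(r;\alpha-tr/\pi)\in\U$ solves \eqref{BO}.
\end{cor}

\subsection{Notation}
We write $\langle f,g\rangle=\int_\R f\bar g$ and $\hat f(\xi)=\int_\R e^{-ix\xi}f(x)\,\dd x$. The Szeg\H{o} projector $\Pi$ is the orthogonal projector of $L^2(\R)$ onto the functions whose Fourier transform is supported in $[0,+\infty)$. Thus $v=2\Re\Pi v$ when $v$ is real-valued. The open lower half-plane is $\C_-$.

Let $V$ be the space of complex polynomials of degree at most $N-1$. Let $\mathcal P_N$ be the set of monic polynomials of degree $N$ with all roots in $\C_-$. It is open in the affine space $X^N+V$. The polynomial $\overline Q$ is obtained by conjugating the coefficients of $Q$. A prime denotes $\partial_x$, and a dot denotes the derivative along a curve in $\mathcal P_N$.

Let $\mathcal R$ be the space of rational functions that vanish at infinity and have no real pole. On $\mathcal R$, the projector $\Pi$ keeps the partial fractions whose poles lie in $\C_-$. For $f\in\mathcal R$ we set
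\[
\ell(f)=\lim_{x\to\infty}xf(x),\qquad Gf=xf-\ell(f)\in\mathcal R .
\]
Since $G$ creates no new pole, it commutes with $\Pi$. Since $\ell(\Pi g)$ is the sum of the residues of $g$ in $\C_-$, the residue theorem reads
\begin{equation}\label{res}
\int_\R g=-2\pi i\,\ell(\Pi g)\qquad\text{if } g\in\mathcal R \text{ and } g=O(x^{-2}).
\end{equation}

\subsection{Organization of this paper}
Each section opens with its statements and then proves them. Section \ref{sec:manifold} uses $\mathcal P_N$ as a global chart of $\U$ and writes $\omega=\dd\beta$. Section \ref{sec:lax} diagonalizes the Lax operator $L_u$ on an $N$-dimensional subspace of $\mathcal R$, and shows that the matrix of $G$ in the eigenbasis has the form \eqref{M}. This defines the actions $I_j$ and the angles $\gamma_j$. Section \ref{sec:aa} proves Theorem \ref{main}. Its key step is the identity
\[
\beta=2\pi\Re\Tr(L\,\dd G)=\sum_{j=1}^N I_j\,\dd\gamma_j-2\pi\,\dd\arg\Delta ,
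\]
where $\Delta$ is the determinant of the eigenbasis. Apart from standard facts of linear algebra and calculus, no outside result is used.

\subsection{Related work}
The multi-soliton solutions go back to Matsuno \cite{Matsuno}, to whom the determinant in \eqref{inverse} is due, and to Chen--Lee--Pereira \cite{CLP}, who related the motion of their poles to the Calogero--Moser system. The Lax operator was found by Nakamura \cite{Nakamura} and Bock--Kruskal \cite{BK}. Action--angle variables were studied by Kaup--Lakoba--Matsuno \cite{KLM} within the scattering formalism of Fokas--Ablowitz \cite{FA}. On the torus, global Birkhoff coordinates were constructed by G\'erard--Kappeler \cite{GK}.

The closest work is Sun's paper \cite{Sun}. We take from it the polynomial chart, the invariant space $K_u$, the operator $G$ with the formulas of Lemma \ref{identities}, and the definition of the coordinates. Sun obtains the brackets $\{I_j,I_k\}$ and $\{I_j,\gamma_k\}$ from a Lax pair for a generating functional of the BO hierarchy. He deduces that $\Phi_N$ is a local diffeomorphism, proves surjectivity by properness, and reaches the relations $\{\gamma_j,\gamma_k\}=0$ through a Lagrangian submanifold of even functions. These steps rest on the spectral theory of $L_u$ as an unbounded operator. Here the generating functional, its Lax pair and the Lagrangian submanifold are replaced by the trace computation of Subsection \ref{sub:trace}. Bijectivity is proved in a few lines without any bracket, and only finite matrices are diagonalized. We do not revisit the spectral characterization of $\U$ or the covering of the finite-gap manifolds, which are separate results of \cite{Sun}.

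Section \ref{sec:lax} is an elementary arrangement of known material. Formula \eqref{wu} is Wu's identity \cite{Wu}, and we derive it from a commutator, as G\'erard--Lenzmann \cite{GL} do for a related equation. Gassot--G\'erard--Miller \cite[Appendix A]{GGM} recover Matsuno's formula by a change of basis in a finite-dimensional space of rational functions. Our normalization of the eigenfunctions is, up to a constant, the one customary in scattering theory. Frank--Read \cite{FR} recently showed that the scattering map is a homeomorphism on all of $L^2(\R,\R)$, and Sun \cite{Sun26} constructed a bijective action--angle map for the dark solitons of the Calogero--Moser derivative NLS equation. The main theorems of these last two papers linearize the flow, but make no assertion about the symplectic form.

The idea of evaluating $\Tr(\dd L\wedge\dd G)$ in different bases, for matrices whose commutator is scalar up to rank one, comes from the Calogero--Moser reduction of Kazhdan--Kostant--Sternberg \cite{KKS}; see also Wilson \cite{Wilson} and Etingof \cite{Etingof}. What we add is that, when $G$ is written as a companion matrix, $2\pi\Re\Tr(L\,\dd G)$ is exactly the Liouville form of the BO equation. We have not found this observation, or the resulting proof, in the literature.

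\section{The manifold of multi-solitons}\label{sec:manifold}
For $Q\in\mathcal P_N$ with roots $x_j-i\eta_j$, set
\begin{equation}\label{uQ}
u_Q=2\Re\frac{iQ'}{Q}=\sum_{j=1}^N\frac{2\eta_j}{(x-x_j)^2+\eta_j^2},\qquad\text{so that}\qquad \Pi u_Q=\frac{iQ'}{Q}.
\end{equation}
For $u=u_Q$, let $K_u=\{P/Q:P\in V\}\subset\mathcal R$. This space has complex dimension $N$ and contains $\Pi u$. We write $\partial_x^{-1}h$ for the primitive of $h$ that vanishes at infinity.

\begin{prop}\label{manifold}
The map $Q\mapsto u_Q$ is a real analytic embedding of $\mathcal P_N$ into $L^2(\R,\R)$ with image $\U$. The tangent space at $u$ is $\{2\Re f':f\in K_u\}$. On it,
\begin{equation}\label{beta}
\omega_u(h_1,h_2)=\int_\R h_1\,\partial_x^{-1}h_2,\qquad\text{and}\qquad \omega=\dd\beta,\quad\text{where}\quad\beta_u(h):=\frac12\int_\R u\,\partial_x^{-1}h .
\end{equation}
\end{prop}

\begin{proof}
The image is $\U$ by \eqref{uQ}. For small $P\in V$, expanding $(1+P/Q)^{-1}$ in a geometric series shows that $(Q+P)'/(Q+P)\in L^2$ is analytic in $P$.

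For $v\in L^2(\R,\R)$, let $R_v$ be the polynomial of degree at most $N$ that agrees with $\exp(-i\int_0^x\Pi v)$ at $x=0,1,\dots,N$. It depends analytically on $v$, and $R_{u_Q}=Q/Q(0)$. Dividing $R_v$ by its coefficient of $X^N$ gives an analytic left inverse of $Q\mapsto u_Q$, defined on a neighbourhood of $\U$ in $L^2(\R,\R)$. Hence $Q\mapsto u_Q$ is an immersion and a homeomorphism onto its image.

Along a curve in $\mathcal P_N$, the velocity $\dot Q$ is an arbitrary element of $V$, and \eqref{uQ} gives
\begin{equation}\label{tangent}
\dot u=\partial_x\Bigl(2\Re\frac{i\dot Q}{Q}\Bigr),\qquad\text{that is,}\qquad\partial_x^{-1}\dot u=2\Re\frac{i\dot Q}{Q}\in L^2(\R,\R).
\end{equation}
This describes the tangent space. Plancherel's formula now shows that the integral defining $\omega$ converges and equals the one in \eqref{beta}. Finally, consider a family $Q(s,t)$. By \eqref{tangent} we have $\partial_s(\partial_x^{-1}\partial_tu)=\partial_t(\partial_x^{-1}\partial_su)$. One integration by parts then gives
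\[
\partial_s\bigl[\beta_u(\partial_tu)\bigr]-\partial_t\bigl[\beta_u(\partial_su)\bigr]
=\frac12\int_\R\bigl(\partial_su\,\partial_x^{-1}\partial_tu-\partial_tu\,\partial_x^{-1}\partial_su\bigr)=\omega_u(\partial_su,\partial_tu).\qedhere
\]
\end{proof}

\noindent The nondegeneracy of $\omega$ will follow from Theorem \ref{aa}.

\section{The Lax operator}\label{sec:lax}
Fix $u=u_Q\in\U$, and set $L_uf=\D f-\Pi(uf)$ for $f\in K_u$.

\begin{lem}\label{identities}
The operators $L_u$ and $G$ map $K_u$ into itself, and $L_u$ is self-adjoint on $K_u$. For $f,g\in K_u$,
\begin{align}
2\pi i\,\ell(L_uf)&=\int_\R uf=\langle f,\Pi u\rangle,\label{idA}\\
[G,L_u]f&=if-\ell(f)\,\Pi u,\label{idB}\\
\langle Gf,g\rangle-\langle f,Gg\rangle&=-2\pi i\,\ell(f)\overline{\ell(g)}.\label{idC}
\end{align}
\end{lem}

\begin{prop}\label{spectral}
The operator $L_u$ on $K_u$ has $N$ simple eigenvalues $\lambda_1<\dots<\lambda_N<0$. For each $j$ there is a unique eigenvector $e_j$ for $\lambda_j$ with $\ell(e_j)=1$. Set
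\[
I_j=2\pi\lambda_j,\qquad\gamma_j=\frac{\Re\langle Ge_j,e_j\rangle}{\|e_j\|^2}.
\]
Then
\begin{equation}\label{expansion}
\|e_j\|^2=-I_j,\qquad\Pi u=i\sum_{j=1}^Ne_j .
\end{equation}
The matrix of $G$ in the basis $(e_j)$ is $M(I;\gamma)$, and $Q(x)=\det(x-M(I;\gamma))$. The numbers $I_j,\gamma_j$ and the polynomials $Qe_j\in V$ are real analytic functions of $u\in\U$.
\end{prop}

\subsection{Three identities}
\begin{proof}[Proof of Lemma \ref{identities}]
Let $f=P/Q$ with $P\in V$. Then $\ell(f)$ is the coefficient of $X^{N-1}$ in $P$, and
\begin{equation}\label{companion}
Gf=\frac{XP-\ell(f)Q}{Q}\in K_u .
\end{equation}
Since $Q$ and $\overline Q$ are coprime, there are unique $A,B\in V$ with $i\overline Q{}'P=A\overline Q+BQ$. Using $u=iQ'/Q-i\overline Q{}'/\overline Q$, we get
\begin{equation}\label{Lformula}
L_uf=-\frac{iP'}{Q}+\Pi\Bigl(\frac{i\overline Q{}'P}{\overline QQ}\Bigr)=\frac{-iP'+A}{Q}\in K_u .
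\end{equation}
The form $\langle L_uf,g\rangle=\int_\R(\D f-uf)\bar g$ is Hermitian, so $L_u$ is self-adjoint on $K_u$.

Both $\D f$ and $uf$ are $O(x^{-2})$. Hence $\ell(L_uf)=-\ell(\Pi(uf))$, and \eqref{res} gives \eqref{idA}. For the same reason,
\[
G\D f=x\D f=\D Gf+if,\qquad G\Pi(uf)=\Pi(xuf)=\Pi(u\,Gf)+\ell(f)\,\Pi u .
\]
The difference of these two equalities is \eqref{idB}. Finally, the function $(Gf)\bar g-f\,\overline{Gg}=\overline{\ell(g)}f-\ell(f)\bar g$ is $O(x^{-2})$, and $\Pi$ maps it to $\overline{\ell(g)}f$. So \eqref{res} gives \eqref{idC}.
\end{proof}

\subsection{The associated matrix}
\begin{proof}[Proof of Proposition \ref{spectral}]
Let $L_uf=\lambda f$ with $f\in K_u\setminus\{0\}$. Self-adjointness gives $\lambda\in\R$ and $\langle[G,L_u]f,f\rangle=0$. By \eqref{idA} we have $\langle\Pi u,f\rangle=-2\pi i\lambda\,\overline{\ell(f)}$, so pairing \eqref{idB} with $f$ yields
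\begin{equation}\label{wu}
\|f\|^2=-2\pi\lambda\,|\ell(f)|^2 .
\end{equation}
Thus $\lambda<0$, and $\ell$ is injective on the eigenspace, which is therefore a line. We obtain an orthogonal basis $(e_j)$ with $\ell(e_j)=1$, $\|e_j\|^2=-I_j$ and $\langle\Pi u,e_j\rangle=i\|e_j\|^2$. This proves \eqref{expansion}.

Write $Ge_j=\sum_km_{kj}e_k$. For $f=e_j$, identity \eqref{idB} becomes
\[
\sum_k(\lambda_j-\lambda_k)m_{kj}e_k=-i\sum_{k\neq j}e_k ,
\]
so $m_{kj}=2\pi i/(I_k-I_j)$ for $k\ne j$. We have $\Re m_{jj}=\gamma_j$ by definition, and \eqref{idC} with $f=g=e_j$ gives $\Im m_{jj}=-\pi/\|e_j\|^2=\pi/I_j$. Hence $(m_{kj})=M(I;\gamma)$. By \eqref{companion}, the matrix of $G$ in the basis $(x^k/Q)_{0\leq k<N}$ is the companion matrix of $Q$. So its characteristic polynomial is $Q$.

In this last basis, the matrix of $L_u$ is real analytic in $Q$, by \eqref{Lformula} and Cramer's rule for $(A,B)$. Its eigenvalues are simple, so by the implicit function theorem they are real analytic in $Q$, as are the eigenvectors normalized by $\ell=1$. The same then holds for $m_{jj}$, and hence for $\gamma_j$.
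\end{proof}

\section{The generalized action--angle coordinates}\label{sec:aa}
Proposition \ref{spectral} defines a real analytic map
\[
\Phi_N:u\in\U\mapsto(I_1,\dots,I_N;\gamma_1,\dots,\gamma_N)\in\Omega_N\times\R^N .
\]
Let $S$ be the invertible matrix whose $j$th column lists the coefficients of $Qe_j$ in the basis $1,X,\dots,X^{N-1}$, and put $\Delta=\det S$. Theorem \ref{main} follows from Proposition \ref{manifold} and the next statement.

\begin{thm}\label{aa}
\begin{enumerate}
\item[(a)] The map $\Phi_N$ is a real analytic diffeomorphism, and its inverse is given by \eqref{inverse}.
\item[(b)] On $\U$ we have
\begin{equation}\label{liouville}
\beta=\sum_{j=1}^NI_j\,\dd\gamma_j-2\pi\Im\frac{\dd\Delta}{\Delta}.
\end{equation}
Consequently $\omega=\Phi_N^*\nu$, and $\omega$ is symplectic.
\item[(c)] The energy is given by \eqref{energy}.
\end{enumerate}
\end{thm}

\subsection{The diffeomorphism property}
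\begin{proof}[Proof of Theorem \ref{aa}(a)]
The matrix $M=M(r;\alpha)$ is the sum of a Hermitian matrix and $i\operatorname{diag}(\pi/r^j)$. If $Mv=zv$ with $v$ a unit vector of $\C^N$, then $\Im z=\sum_j\pi|v_j|^2/r^j<0$. Hence $\det(X-M)\in\mathcal P_N$, and the right-hand side of \eqref{inverse} defines a real analytic map $\Psi_N:\Omega_N\times\R^N\to\U$.

By Proposition \ref{spectral}, $\Psi_N\circ\Phi_N=\mathrm{Id}$. So $\Phi_N$ is an immersion between manifolds of the same dimension, and its image is open. The analytic map $\Phi_N\circ\Psi_N$ is the identity on this nonempty open set. Since $\Omega_N\times\R^N$ is connected, it is the identity everywhere.
\end{proof}

\subsection{The symplectomorphism property}\label{sub:trace}
\begin{proof}[Proof of Theorem \ref{aa}(b)]
Identify $K_u$ with the fixed space $V\simeq\C^N$ by $P/Q\mapsto P$, using the monomial basis. Then $G$ and $L=L_u$ become matrices depending on $Q$. Polynomials in $V$ become column vectors, and $\ell$ becomes the constant row vector $(0,\dots,0,1)$. We compute $\Tr(L\dot G)$ in two ways along an arbitrary smooth curve in $\mathcal P_N$.

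\emph{In the monomial basis.} Formula \eqref{companion} reads $GP=XP-\ell(P)Q$, so $\dot G=-\dot Q\,\ell$ has rank at most one. By \eqref{idA} with $f=\dot Q/Q$,
\[
\Tr(L\dot G)=-\ell L\dot Q=\frac1{2\pi}\int_\R u\,\frac{i\dot Q}{Q}.
\]
In view of \eqref{beta} and \eqref{tangent}, this gives
\begin{equation}\label{first}
2\pi\Re\Tr(L\dot G)=\beta_u(\dot u).
\end{equation}

\emph{In the eigenbasis.} We have $G=SMS^{-1}$ and $L=S\Lambda S^{-1}$, where $M=M(I;\gamma)$ and $\Lambda=\operatorname{diag}(\lambda_j)$. Put $W=\dot SS^{-1}$. Then $\dot G=S\dot MS^{-1}+[W,G]$, and cyclicity of the trace gives
\[
\Tr(L\dot G)=\Tr(\Lambda\dot M)+\Tr\bigl(W[G,L]\bigr).
\]
The row $\ell S=(1,\dots,1)$ is constant, so $\ell W=0$. Identity \eqref{idB} reads $[G,L]=i\,\mathrm{Id}-iQ'\ell$. Therefore
\[
\Tr\bigl(W[G,L]\bigr)=i\Tr W-i\,\ell WQ'=i\,\frac{\dot\Delta}{\Delta}.
\]
Since $\Lambda$ is real and diagonal and $\Re M_{jj}=\gamma_j$, we conclude that
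\begin{equation}\label{second}
2\pi\Re\Tr(L\dot G)=\sum_{j=1}^NI_j\dot\gamma_j-2\pi\Im\frac{\dot\Delta}{\Delta}.
\end{equation}

Formulas \eqref{first} and \eqref{second} prove \eqref{liouville}. The form $\dd\Delta/\Delta$ is closed, so $\omega=\dd\beta=\sum_j\dd I_j\wedge\dd\gamma_j=\Phi_N^*\nu$. This form is nondegenerate by part (a).
\end{proof}

\subsection{The energy and the flow}
\begin{proof}[Proof of Theorem \ref{aa}(c)]
Put $q=\Pi u$, so that $u=q+\bar q$. Then $\langle|\D|u,u\rangle=2\langle\D q,q\rangle$. Since $q$ has no pole in the upper half-plane, $\int_\R q^3=0$, and so $\int_\R u^3=3\int_\R u|q|^2$. With \eqref{expansion}, this gives
\[
E(u)=\langle L_uq,q\rangle=\sum_{j=1}^N\lambda_j\|e_j\|^2=-\frac1{2\pi}\sum_{j=1}^NI_j^2 .\qedhere
\]
\end{proof}

\noindent This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{flow}]
Let $F=|\D|u-u^2$ and $q=\Pi u$. Then $\Pi F=L_uq-\Pi(|q|^2)$, which belongs to $K_u$ by Lemma \ref{identities} and partial fractions. By Proposition \ref{manifold}, $\partial_xF=2\Re(\Pi F)'$ is tangent to $\U$ at $u$, and
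\[
\omega_u(h,\partial_xF)=\int_\R hF=\dd E(u)(h)
\]
for every tangent vector $h$. So the right-hand side of \eqref{BO} is the Hamiltonian vector field of $E$ on $(\U,\omega)$. By Theorem \ref{main}, $\Phi_N$ carries it to $-\frac1\pi\sum_jr^j\,\partial/\partial\alpha^j$, whose integral curves are $t\mapsto(r;\alpha-tr/\pi)$.
\end{proof}

\end{document}
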